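\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title{From edge swaps to positive correlation:\\ Minimal spanning trees on regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
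\maketitle

\begin{abstract}
The minimal spanning tree (MST) of the complete graph has pairwise negatively correlated edges, and it is natural to attribute this to symmetry. We show that symmetry is not enough. Negative correlation fails on every regular tree of degree at least $3$, on hypercubes and on $\bbZ^D$ in all large dimensions, and on every distance-regular graph of large diameter other than a cycle. The main step is to determine the edge covariances of the MST on an arbitrary connected simple $d$-regular graph, to leading order as $d\to\infty$. They are given by one explicit power series $\sum_r c_rP^r$ in the transition matrix $P$ of simple random walk, and $c_r\sim 96\,r^{-4}\log r$ is positive for large $r$. Negative correlation on large complete graphs is a special case: there the walk forgets its starting point after one step, and only $c_0$ and the sum of the other coefficients are visible.
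\end{abstract}

\section{Introduction and main results}

Let $G=(V,E)$ be a finite, connected graph whose edges carry independent weights $U_e$, uniform on $(0,1)$. The \emph{minimal spanning tree} (MST) is the spanning tree of least total weight. We write $\omega\in\{0,1\}^E$ for its indicator vector and set
\[
\Cov_G(e,f)\coloneqq \bbP[\omega(e)=\omega(f)=1]-\bbP[\omega(e)=1]\cdot\bbP[\omega(f)=1]\,.
\]
The MST has the \emph{pairwise negative correlation} (p-NC) property if $\Cov_G(e,f)\le0$ for all $e\ne f$. On an infinite graph we use the same notation for the wired minimal spanning forest (WMSF); see Section~\ref{sec:WMSF}.

For the uniform spanning tree, the transfer-current theorem identifies the covariance of two distinct edges as minus the square of a current \cite[Chapter~4]{LP}, so p-NC holds on every graph. For the MST, Lyons, Peres and Schramm \cite[Section~5]{LPS} found a counterexample on a multigraph with four vertices. Tang and Zhang \cite{TZ} suggested that negative dependence might survive on highly symmetric graphs. In support of this they proved p-NC for non-adjacent edges of $K_n$ with $n$ large, and noted that their argument extends to $K_{n,n}$. Gupta \cite{Gupta} then proved p-NC for all pairs of edges of every $K_n$; the adjacent case for large $n$ also follows from the work of Makowiec \cite{Mak}. Gupta also showed that $\bbP[\omega(e)=\omega(f)=1]\le 8\,\bbP[\omega(e)=1]\,\bbP[\omega(f)=1]$ on every graph, and gave further small counterexamples to p-NC.

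None of these counterexamples is edge-transitive. On the other side, the proofs for non-adjacent edges of $K_n$ use the fact that all such pairs are equivalent, and they give no information on how the correlation depends on distance. In this paper we compute that dependence, exactly on regular trees and asymptotically on all regular graphs of large degree. It turns out that distant edges are \emph{positively} correlated.

Throughout, $\dist(e,f)$ is the least graph distance between an endpoint of $e$ and an endpoint of $f$. Thus adjacent edges are at distance $0$.

\subsection{Regular trees}

Let $\bbT_d$ be the $d$-regular tree, and let $\Gamma_d(r)$ be the covariance of two distinct edges at distance $r$ in its WMSF. Proposition~\ref{prop:exact} gives an exact formula for $\Gamma_d(r)$, with the following consequence.

\begin{theorem}\label{thm:tree}
For every $d\ge3$, as $r\to\infty$,
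\[
\Gamma_d(r)=\frac{96}{(d-2)^2(d-1)^r}\cdot\frac{\log r+O_d(1)}{r^4}\,.
\]
In particular, any two sufficiently distant edges are positively correlated in the WMSF on $\bbT_d$.
\end{theorem}

\subsection{Regular graphs of large degree}

Let $\theta(t)$ be the survival probability of a Galton--Watson tree with Poisson$(t)$ offspring. Put $q(t)\coloneqq1-\theta(t)$ and $\lambda(t)\coloneqq tq(t)$. For $r\ge0$ define
\begin{equation}\label{eq:cr}
c_r\coloneqq 2\int_1^\infty\theta(s)^2\bigg[\int_s^\infty\theta(t)q(t)\sum_{i=0}^r\lambda(s)^i\lambda(t)^{r-i}\diff t-\lambda(s)^{r+1}\bigg]\diff s\,.
\end{equation}

\begin{theorem}\label{thm:main}
There is a function $\delta(d)$, tending to $0$ as $d\to\infty$, such that the following holds. If $G$ is a connected, simple, $d$-regular graph on $n$ vertices and $P$ is the transition matrix of simple random walk on $G$, then
\begin{equation}\label{eq:main}
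\sum_{e\ne f}\bigg|\Cov_G(e,f)-\frac1{d^2}\sum_{x\in e,\;y\in f}\;\sum_{r=0}^\infty c_rP^r(x,y)\bigg|\le\delta(d)\,n\,.
\end{equation}
The coefficients satisfy
\begin{equation}\label{eq:coeffs}
c_0=4-4\zeta(3)\,,\qquad\sum_{r=0}^\infty c_r=-1\,,\qquad c_r=96\cdot\frac{\log r+O(1)}{r^4}\quad\text{as }r\to\infty\,.
\end{equation}
\end{theorem}

Sums over pairs of edges always run over ordered pairs. The off-diagonal covariances add up to $-(1+o(1))n$, so the error in \eqref{eq:main} is of smaller order than the main term. The theorem assumes nothing about symmetry, girth or expansion, nor about the size of $n$ relative to $d$.

\begin{remark}\label{rem:Kn}
On $K_n$, a walk with a fixed number of steps is self-avoiding with probability $1-o(1)$. Hence the term $r=0$ in \eqref{eq:main} describes adjacent pairs, and the terms $r\ge1$ together describe non-adjacent pairs. By symmetry, the two covariances are
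\[
\frac{4-4\zeta(3)+o(1)}{n^2}\qquad\text{and}\qquad-\frac{4\,(5-4\zeta(3))+o(1)}{n^3}\,.
\]
Both are negative for large $n$, in agreement with \cite{TZ,Gupta,Mak}. The constant $5-4\zeta(3)$, which \cite{TZ} obtains from a second moment of the degree, equals $-\sum_{r\ge1}c_r$. All but finitely many terms of this sum have the sign opposite to the total.
\end{remark}

\subsection{Positive correlation on symmetric graphs}

By \eqref{eq:coeffs} we may fix an integer $r_0\ge1$ such that $c_r>0$ for all $r\ge r_0$. Theorem~\ref{thm:main} shows that p-NC fails on a regular graph of large degree as soon as the random walk can travel distance $r_0+2$ in bounded time; see Corollary~\ref{cor:escape}. We single out three families.

In a hypercube, a lattice or a torus, we say that two edges are in \emph{general position at distance $r$} if they are the first and last edges of a path whose $r+2$ edges are parallel to $r+2$ different coordinate axes.

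\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item[\textup{(a)}] Let $G$ be the hypercube $\{0,1\}^d$, or the lattice $\bbZ^{d/2}$ with $d$ even. Fix $r\ge0$. If $e$ and $f$ are in general position at distance $r$, then
\[
\Cov_G(e,f)=\big(c_r+o(1)\big)\,\frac{r!}{d^{\,r+2}}\qquad\text{as }d\to\infty\,.
\]
In particular, p-NC fails on hypercubes and on lattices of all sufficiently large dimensions.
\item[\textup{(b)}] There is an absolute constant $C$ such that p-NC fails on every finite distance-regular graph of degree at least $3$ and diameter at least $C$.
\item[\textup{(c)}] There is an absolute constant $C$ such that p-NC fails on every finite, connected, regular graph of degree at least $3$ and girth at least $C$.
\end{enumerate}
\end{theorem}

The degree restriction in (b) and (c) is necessary, because the MST of a cycle omits exactly one edge and so has the p-NC property. Our arguments give no numerical value for $r_0$ or $C$, and they do not decide the question for low-dimensional lattices.

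\subsection{Proof ideas and paper organization}

The proof of Theorem~\ref{thm:main} has two independent parts. One shows that a universal series exists. The other evaluates its coefficients on the tree.

\medskip\noindent\textbf{The tree.}
Two edges of $\bbT_d$ interact only through the path between them, which allows an exact computation. The formula for $\Gamma_d(r)$ has one positive and one negative term. Each is of order $r^{-3}(d-1)^{-r}$ and is dominated by weights within $O(1/r)$ of the percolation threshold. Their leading orders cancel exactly. What remains carries a logarithm, produced by all the scales between $1/r$ and $1$, and this logarithmic term is positive.

\medskip\noindent\textbf{Universality.}
Lowering the weight of an edge $g$ either leaves the MST unchanged or swaps $g$ for a single other edge. Combined with a standard resampling identity, this writes the whole covariance matrix as an average of matrices with at most four nonzero entries (Proposition~\ref{prop:swap}). Errors can therefore be summed over all pairs $(e,f)$ at once, although the individual covariances may be as small as any power of $1/d$. A counting argument shows that the edge swapped for $g$ is usually found by a bounded exploration around $g$, even when $G$ has bottlenecks. For large $d$ this exploration is close to a branching random walk, and this is the source of the powers of $P$.

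\medskip\noindent\textbf{Earlier ideas that we use.}
The one-edge swap is classical; see \cite[Lemma~3.15]{LPS}. Resampling identities for covariances appear, for example, in \cite{Cha}, and Chatterjee and Sen \cite{CS} applied them to the total weight of the MST. The local approximation of the MST, and the use of the expected degree to show that it loses nothing, come from Aldous and Steele \cite[Theorem~5.4]{AS}; see also \cite{Ald,NT}. Jackson and Read \cite{JR} computed connection probabilities for the WMSF on regular trees. Gupta \cite{Gupta} identified, on general graphs, the competition between a negative direct effect and a positive effect of the common environment.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:swap} proves the swap formula. Section~\ref{sec:tree} treats regular trees and the coefficients $c_r$, and proves Theorem~\ref{thm:tree}. Section~\ref{sec:regular} proves Theorems~\ref{thm:main} and~\ref{thm:examples} and closes with some questions.

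\section{Relating covariances to edge swaps}\label{sec:swap}

Let $G=(V,E)$ be a finite, connected graph with $n$ vertices, and let $g\in E$. If $g$ is not a bridge, consider the path joining the endpoints of $g$ in the MST of $G-g$. Let $\beta_g$ be the heaviest edge of this path and let $B_g$ be its weight. Equivalently, $\beta_g$ is the edge whose arrival first connects the endpoints of $g$ when the edges of $G-g$ are added in increasing order of weight. Put $\sigma_g\coloneqq\one_g-\one_{\beta_g}$, a vector indexed by $E$. If $g$ is a bridge, put $B_g\coloneqq1$ and $\sigma_g\coloneqq\one_g$.

Let $\omega^{(g)}$ be the indicator of the minimal spanning forest of $G-g$. None of $\omega^{(g)}$, $B_g$ and $\sigma_g$ depends on $U_g$, and the cycle property of the MST gives
\begin{equation}\label{eq:oneswap}
\omega=\omega^{(g)}+\one_{\{U_g<B_g\}}\,\sigma_g\qquad\text{almost surely.}
\end{equation}
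In particular $\bbE[B_g]=\bbP[\omega(g)=1]$, and so
\begin{equation}\label{eq:sumB}
\sum_{g\in E}\bbE[B_g]=n-1\,.
\end{equation}

For $\tau\in[0,1]$, let $U^\tau$ be obtained from $U$ by resampling each weight independently with probability $\tau$. A superscript $\tau$ on any object means that it is computed from $U^\tau$.

\begin{proposition}\label{prop:swap}
For all $e,f\in E$,
\begin{equation}\label{eq:swap}
\Cov_G(e,f)=\sum_{g\in E}\int_0^1\bbE\Big[\big(B_g\wedge B_g^\tau-B_gB_g^\tau\big)\,\sigma_g(e)\,\sigma_g^\tau(f)\Big]\diff\tau\,.
\end{equation}
\end{proposition}

\begin{proof}
Resample the weight of each edge $h$ with its own probability $\tau_h$, and call the resulting tree $\omega'$. The function $\varphi\big((\tau_h)_{h\in E}\big)\coloneqq\bbE[\omega(e)\omega'(f)]$ is affine in each variable, and
\[
\Cov_G(e,f)=\varphi(0,\dots,0)-\varphi(1,\dots,1)=-\sum_{g\in E}\int_0^1\partial_g\varphi(\tau,\dots,\tau)\diff\tau\,.
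\]
Here $-\partial_g\varphi$ is the value of $\varphi$ when $U_g$ is kept minus its value when $U_g$ is resampled. Condition on both copies of all the other weights. By \eqref{eq:oneswap}, the conditional difference is $\sigma_g(e)\sigma_g^\tau(f)$ times the covariance of $\one_{\{U_g<B_g\}}$ and $\one_{\{U_g<B_g^\tau\}}$ with respect to $U_g$. That covariance equals $B_g\wedge B_g^\tau-B_gB_g^\tau$.
\end{proof}

\section{The WMSF on regular trees}\label{sec:tree}

In this section $b\coloneqq d-1$. An edge is \emph{$p$-open} if its weight is less than $p$.

\subsection{Preliminaries}

\subsubsection{Percolation on the tree}

Let $d\ge3$, and let $\Theta_p$ be the probability that the root of the $b$-ary tree has an infinite $p$-open path. Set
\[
y_p\coloneqq1-p\Theta_p\,,\qquad m_p\coloneqq y_p^{\,b-1}\,,\qquad\mu_p\coloneqq p\,m_p\,.
\]
Thus $m_p$ is the probability that none of $b-1$ given edges at a vertex begins an infinite $p$-open path. We have $\Theta_p=0$ for $p\le1/b$. Also $1-\Theta_p=y_p^{\,b}=m_p-\mu_p\Theta_p$, that is,
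\begin{equation}\label{eq:m}
1-m_p=\Theta_p(1-\mu_p)\,.
\end{equation}
As $p$ increases from $1/b$ to $1$, the quantity $y=y_p$ decreases from $1$ to $0$, and
\begin{equation}\label{eq:param}
p=\frac1{1+y+\dots+y^{b-1}}\,,\qquad b\mu_p=\frac b{1+y^{-1}+\dots+y^{-(b-1)}}\,,\qquad\Theta_p\diff p=-(1-b\mu_p)\diff y\,.
\end{equation}
The last identity follows by differentiating $1-y=p\Theta_p$ and $\Theta_p=1-y^b$. Since $\Theta_p\,b\mu_p=b(1-y)y^{b-1}$, it gives
\begin{equation}\label{eq:intTheta}
\int_0^1\Theta_p^2\diff p=\int_0^1\big(1-y^b-b(1-y)y^{b-1}\big)\diff y=\frac{b-1}{b+1}\,.
\end{equation}

\subsubsection{The wired minimal spanning forest and local limits}\label{sec:WMSF}

On an infinite, locally finite graph, an edge $e$ is absent from the WMSF exactly when the $U_e$-open edges connect its two endpoints to each other, or connect both of them to infinity. Every tree of the WMSF is infinite \cite{LPS}. On $\bbT_d$ we have $\bbP[\omega(e)=1\mid U_e=s]=1-\Theta_s^2$, so $\bbP[\omega(e)=1]=2/d$ by \eqref{eq:intTheta}.

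For $r\ge0$, let $\Delta_r=\Delta_r(G)$ be the set of pairs of distinct edges at distance $r$. Let $\Delta_{-1}$ be the set of pairs $(e,e)$. The next lemma is a form of \cite[Theorem~5.4]{AS}, and we include the short proof.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\textup{(i)}] Let $d\ge3$ and let $G_k$ be connected $d$-regular graphs on $n_k$ vertices whose girths tend to infinity. Then, as $k\to\infty$,
\[
\frac1{n_k}\sum_{(e,f)\in\Delta_r}\Cov_{G_k}(e,f)\longrightarrow\begin{cases}d(d-1)^{r+1}\,\Gamma_d(r)&\text{if }r\ge0\,,\\ 1-2/d&\text{if }r=-1\,.\end{cases}
\]
\item[\textup{(ii)}] The covariance of two fixed edges in the MST of the torus $(\bbZ/k\bbZ)^D$ converges, as $k\to\infty$, to their covariance in the WMSF on $\bbZ^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be $\bbT_d$ in case (i), and $\bbZ^D$ with $d=2D$ in case (ii). In both cases $\bbP_H[\omega(e)=1]\ge2/d$. For $\bbZ^D$ this holds because all trees are infinite, so the number of forest edges meeting a box is at least the number of vertices in the box.

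In any graph, put $\omega_\ell(e)\coloneqq0$ if $U_e$-open paths connect the endpoints of $e$ to each other, or connect each of them to a vertex at distance $\ell$ from $e$. Otherwise put $\omega_\ell(e)\coloneqq1$. Then $\omega_\ell(e)$ depends only on the $\ell$-neighborhood of $e$, and $\omega_\ell\le\omega$. On $H$ we have $\omega_\ell\uparrow\omega$ as $\ell\to\infty$.

On a finite, connected, $d$-regular graph, the average of $\bbE[\omega(e)]$ over all edges is less than $2/d$. So for fixed $\ell$ and large $k$, the average of $\bbE|\omega(e)-\omega_\ell(e)|$ over the $k$-th graph is at most $2/d-\bbE_H[\omega_\ell(e)]$. The limit of this bound as $\ell\to\infty$ is at most $0$. For large $k$, the joint law of $\omega_\ell(e)$ and $\omega_\ell(f)$ at a fixed distance is the same as on $H$. Statement (ii) follows by edge-transitivity. Statement (i) follows because, for $r\ge0$ and large girth, each edge is at distance $r$ from exactly $2(d-1)^{r+1}$ other edges.
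\end{proof}

\subsection{An exact formula}

\begin{proposition}\label{prop:exact}
For all $d\ge3$ and $r\ge0$,
\begin{equation}\label{eq:exact}
\Gamma_d(r)=2\iint_{0<s<t<1}\Theta_s^2\,\Theta_t\bigg[(1-\mu_s)(1-\Theta_t)\sum_{i=0}^r\mu_s^i\mu_t^{r-i}-\Theta_t\,\mu_s^{r+1}\bigg]\diff s\diff t\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $u,v_0,\dots,v_r,u'$ be a path, with $e=\{u,v_0\}$ and $f=\{v_r,u'\}$. Say that a vertex of this path \emph{escapes at level $p$} if it has an infinite $p$-open path using no edge of the path. These events are independent for different vertices. They have probability $\Theta_p$ for $u$ and $u'$, and $1-m_p$ for each $v_i$.

Condition on $U_e=s$ and $U_f=t$, where $s<t$, and consider the following indicators.
\begin{itemize}
\item $I$ and $I'$ indicate that $u$ escapes at level $s$ and at level $t$, respectively. $I''$ indicates that $u'$ escapes at level $t$.
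\item $Y_i$ indicates that the segment from $v_0$ to $v_i$ is $s$-open and that $v_i$ is its only vertex escaping at level $s$. Put $Y\coloneqq\sum_{i=0}^rY_i$.
\item $Z_j$ indicates that the segment from $v_j$ to $v_r$ is $t$-open and that $v_j$ is its only vertex escaping at level $t$. Put $Z\coloneqq\sum_{j=0}^rZ_j$.
\item $W$ indicates that the segment from $v_0$ to $v_r$ is $t$-open and that none of its vertices escapes at level $t$.
\end{itemize}
Since $f$ is not $s$-open and $e$ is $t$-open,
\[
\omega(e)=1-IY\,,\qquad\omega(f)=1-I''Z-I''I'W\,.
\]
As $WY=0$ and $\bbE[W]=m_t\mu_t^r$, the conditional probability that both edges are present is
\begin{equation}\label{eq:joint}
1-\Theta_s\bbE[Y]-\Theta_t\bbE[Z]+\Theta_s\Theta_t\bbE[YZ]-\Theta_t^2m_t\mu_t^r\,.
\end{equation}

We have $\bbE[Y_i]=\mu_s^i(1-m_s)$ and $\bbE[Z_j]=\mu_t^{r-j}(1-m_t)$. So \eqref{eq:m} gives $\bbE[Y]=\Theta_s(1-\mu_s^{r+1})$ and $\bbE[Z]=\Theta_t(1-\mu_t^{r+1})$. If $i<j$, then $Y_i$ and $Z_j$ are independent. If $i>j$, then $Y_iZ_j=0$, because a vertex that escapes at level $s$ also escapes at level $t$. For the same reason $\bbE[Y_iZ_i]=\bbE[Y_i]\,\mu_t^{r-i}$. Therefore
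\begin{align*}
\bbE[YZ]&=\sum_{i=0}^r\bbE[Y_i]\big(\mu_t^{r-i}+\Theta_t(1-\mu_t^{r-i})\big)\\
&=\Theta_t\bbE[Y]+\Theta_s(1-\mu_s)(1-\Theta_t)\sum_{i=0}^r\mu_s^i\mu_t^{r-i}\,.
\end{align*}
Substitute these values into \eqref{eq:joint} and subtract $(1-\Theta_s^2)(1-\Theta_t^2)$. The result is
\begin{equation}\label{eq:integrand}
\Theta_s^2\Theta_t(1-\mu_s)(1-\Theta_t)\sum_{i=0}^r\mu_s^i\mu_t^{r-i}+\Theta_s^2\mu_s^{r+1}(1-\Theta_t^2)-\Theta_t^2\mu_t^r(m_t-\mu_t)\,.
\end{equation}
By the symmetry between $e$ and $f$, the covariance is twice the integral of \eqref{eq:integrand} over $s<t$. Finally, $t(m_t-\mu_t)=(1-t)\mu_t$, so
\[
\iint_{s<t}\Theta_t^2\mu_t^r(m_t-\mu_t)\diff s\diff t=\int_0^1(1-t)\Theta_t^2\mu_t^{r+1}\diff t=\iint_{s<t}\Theta_s^2\mu_s^{r+1}\diff s\diff t\,.
\]
This proves \eqref{eq:exact}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

The following estimate will be used both for $\Gamma_d(r)$ and for $c_r$. The hypothesis on $\rho$ is what makes the leading orders cancel.

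\begin{lemma}\label{lem:asymp}
Let $M$ and $N$ be measures on $[0,1]$, with $N$ finite and $\int(1-\varepsilon)M(\diff\varepsilon)<\infty$. Suppose that on $[0,\frac12]$ the measure $M$ has density $M_0\varepsilon^2+O(\varepsilon^3)$, and $N$ has a Lipschitz density with value $N_0$ at $0$. Let $\kappa$ and $\rho$ be bounded measurable functions such that
\[
\kappa(\varepsilon)=\kappa_0+O(\varepsilon)\,,\qquad\rho(\varepsilon)=\kappa_0N([0,1])+O(\varepsilon)\,.
\]
Then, as $r\to\infty$, the integral
\[
I_r\coloneqq\int\bigg[\kappa(\varepsilon)\int_{(\varepsilon,1]}\eta\sum_{i=0}^r(1-\varepsilon)^i(1-\eta)^{r-i}N(\diff\eta)-\rho(\varepsilon)(1-\varepsilon)^{r+1}\bigg]M(\diff\varepsilon)
\]
equals $6\kappa_0M_0N_0\,r^{-4}\log r+O(r^{-4})$.
\end{lemma}

\begin{proof}
The bracket is $O\big(r(1-\varepsilon)^r\big)$, so the region $\varepsilon>\frac14$ contributes an exponentially small amount. Let $\varepsilon\le\frac14$, and put $z\coloneqq\eta-\varepsilon$ and $\xi\coloneqq(1-\eta)/(1-\varepsilon)$. Summing the geometric series shows that the bracket equals $(1-\varepsilon)^{r+1}J_r(\varepsilon)$, where
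\[
J_r(\varepsilon)\coloneqq\kappa(\varepsilon)\int_{(\varepsilon,1]}\Big(1-\xi^{r+1}+\varepsilon\,\frac{1-\xi^{r+1}}z\Big)N(\diff\eta)-\rho(\varepsilon)\,.
\]
We have $\xi^{r+1}\le e^{-rz}$ and $1-\xi^{r+1}\le\frac43(r+1)z$. Hence, uniformly in $\varepsilon\le\frac14$,
\[
\int_{(\varepsilon,1]}\xi^{r+1}N(\diff\eta)=O(1/r)\,,\qquad\int_0^{1/4}\frac{1-\xi^{r+1}}z\diff z=\log r+O(1)\,.
\]
For $z\le\frac14$ the density of $N$ is $N_0+O(\varepsilon+z)$, and $N((\varepsilon,1])=N([0,1])+O(\varepsilon)$. The constant terms in $J_r$ therefore cancel, leaving
\[
J_r(\varepsilon)=\kappa_0N_0\,\varepsilon\log r+O\big(\varepsilon+r^{-1}+\varepsilon^2\log r\big)\,.
\]
Now integrate against $(1-\varepsilon)^{r+1}M(\diff\varepsilon)$, using $\int_0^1\varepsilon^k(1-\varepsilon)^{r+1}\diff\varepsilon=k!\,r^{-k-1}(1+O(1/r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Only $s>1/b$ contributes to \eqref{eq:exact}. Change variables to $\varepsilon=1-b\mu_s$ and $\eta=1-b\mu_t$. By \eqref{eq:param}, the map $y\mapsto b\mu$ is a smooth bijection of $(0,1]$ with positive derivative, and its derivative at $y=1$ is $(b-1)/2$. Moreover $\Theta_t(1-\Theta_t)\diff t=\eta\,y_t^{\,b}\,|\diff y_t|$. It follows that $b^{r+1}\Gamma_d(r)=2I_r$, where $M$ is the image of $\Theta_s^2\diff s$, $N$ is the image of $y^b\diff y$, and
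\[
\kappa(\varepsilon)=b-1+\varepsilon\,,\qquad\rho(\varepsilon)=\int_s^1\Theta_t^2\diff t\,.
\]
Here $\kappa_0=b-1$ and $N([0,1])=1/(b+1)$. By \eqref{eq:intTheta}, $\rho(\varepsilon)=\frac{b-1}{b+1}-M([0,\varepsilon])$, as Lemma~\ref{lem:asymp} requires.

Near $y=1$ we have $1-y=2\varepsilon/(b-1)+O(\varepsilon^2)$ and $\Theta_s^2\diff s=(1-y^b)\,\varepsilon\,|\diff y|$. So $N_0=2/(b-1)$ and $M_0=4b/(b-1)^2$. The lemma gives
\[
b^{r+1}\Gamma_d(r)=\frac{96\,b}{(b-1)^2}\cdot\frac{\log r+O_d(1)}{r^4}\,.\qedhere
\]
\end{proof}

\subsection{The coefficients}

For $t>1$ we have $q=e^{-t\theta}$. In terms of the variable $x\coloneqq t\theta(t)\in(0,\infty)$,
\begin{equation}\label{eq:poisson}
q=e^{-x}\,,\qquad\lambda=\frac{x}{e^x-1}\,,\qquad\diff\theta=q\diff x\,,\qquad\theta\diff t=(1-\lambda)\diff x\,.
\end{equation}

\begin{proposition}\label{prop:coeffs}
For every $r\ge0$ we have $d(d-1)^{r+1}\Gamma_d(r)\to c_r$ as $d\to\infty$. Moreover, $c_0=4-4\zeta(3)$ and $c_r=96\,r^{-4}(\log r+O(1))$.
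\end{proposition}

\begin{proof}
Fix $t>1$ and let $b>t$. Then $\Theta_{t/b}>0$ and $1-\Theta_{t/b}\le e^{-t\Theta_{t/b}}$, so $\Theta_{t/b}\ge\theta(t)$. Every limit point of $\Theta_{t/b}$ as $b\to\infty$ is thus a positive solution of $1-\theta=e^{-t\theta}$. Hence $\Theta_{t/b}\to\theta(t)$ and $b\mu_{t/b}\to\lambda(t)$. We also have the bounds
\[
1-\Theta_{t/b}\le q(t)\,,\qquad b\mu_{t/b}\le\min\{1,\,t\,q(t)^{1/2}\}\,,
\]
and $q(t)$ decays exponentially. Multiply \eqref{eq:exact} by $b^{r+2}$. In the positive term, rescale both variables by $b$. In the negative term, rescale only $s$, and note that $\int_{s/b}^1\Theta_t^2\diff t\to1$ by \eqref{eq:intTheta}. Dominated convergence gives $b^{r+2}\Gamma_d(r)\to c_r$.

For the asymptotics, put $\varepsilon=1-\lambda(s)$ and $\eta=1-\lambda(t)$ in \eqref{eq:cr}. By \eqref{eq:poisson}, $\theta q\diff t=\eta\diff\theta$. So $c_r=2I_r$, where $M$ is the image of $\theta(s)^2\diff s$, $N$ is the image of the probability measure $\diff\theta$, and $\kappa=\rho=1$. Since $1-\lambda=x/2+O(x^2)$, we find $M_0=4$ and $N_0=2$. Lemma~\ref{lem:asymp} gives the claim.

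Finally, \eqref{eq:poisson} gives $\int_1^t\theta(s)^2\diff s=x(1+q)-2(1-q)$. Put
\[
Z_k\coloneqq\int_0^\infty\frac{x^2q^k}{1-q}\diff x=2\sum_{j\ge k}j^{-3}\,.
\]
Using $\lambda=xq/(1-q)$, we obtain
\begin{align*}
\frac{c_0}2&=\int_0^\infty\big(x(1+q)-2(1-q)\big)\,q(1-\lambda)\diff x-\int_0^\infty xq(1-\lambda)\diff x\\
&=\Big(\frac34-Z_2-Z_3\Big)-(1-Z_2)=2-2\zeta(3)\,.\qedhere
\end{align*}
\end{proof}

\section{The MST on regular graphs of large degree}\label{sec:regular}

Unless stated otherwise, $G$ is now a connected, simple, $d$-regular graph on $n$ vertices. Let $(S_j)$ be simple random walk on $G$ started from the uniform distribution. For $r\ge-1$, let $\nu_r$ be the law of the pair of edges $\big(\{S_0,S_1\},\{S_{r+1},S_{r+2}\}\big)$. Then $\nu_{-1}$ is uniform on $\Delta_{-1}$, and
\begin{equation}\label{eq:nu}
\nu_r(e,f)=\frac1{nd^2}\sum_{x\in e,\;y\in f}P^r(x,y)\qquad(r\ge0)\,.
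\end{equation}
For a matrix indexed by $E\times E$, we write $\|\cdot\|_1$ for the sum of the absolute values of its entries.

\subsection{Preliminaries}

\subsubsection{The Poisson weighted infinite tree}

In the Poisson weighted infinite tree (PWIT), the weights of the edges from each vertex to its children form an independent Poisson process of rate $1$ on $(0,\infty)$. The $t$-open cluster $C(t)$ of the root is a Galton--Watson tree with Poisson$(t)$ offspring. Let $A\coloneqq\inf\{t\colon|C(t)|=\infty\}$, so that $A$ has distribution function $\theta$. We need two facts.

First, the cluster $C(A)$, formed by edges of weight strictly less than $A$, is almost surely finite. It is the first pond of invasion percolation \cite{ABGK}. To see the finiteness, count the edges that leave a finite cluster $C(t)$, where $t$ is their own weight, and lead to an infinite $t$-open subtree. Such an edge has weight $A$, so there is at most one. Since $\bbE[|C(t)|;\,|C(t)|<\infty]=q/(1-\lambda)$ for $t>1$, the Mecke formula and \eqref{eq:poisson} show that their expected number is
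\[
\int_1^\infty\frac{q\,\theta}{1-\lambda}\diff t=\int_0^1\diff\theta=1\,.
\]

Second, if $A'$ is an independent copy of $A$, then
\begin{equation}\label{eq:two}
\bbE[A\vee A']=\int_1^\infty2t\theta(t)\diff\theta(t)=-2\int_0^1\log(1-\theta)\diff\theta=2\,.
\end{equation}

\subsubsection{A local candidate for the swapped edge}

Fix $K>0$ and positive integers $R$ and $L$ with $L\ge4R$, and assume $d\ge\max\{K,L\}$. Let $g\in E$. For an endpoint $w$ of $g$, let $C_w(t)$ be the $t$-open cluster of $w$ in $G-g$, and put
\[
A_w\coloneqq\inf\{t\colon|C_w(t)|\ge L\}\,.
\]
This is the weight of an edge $\alpha_w$, which has exactly one endpoint in $C_w(A_w)$. Let $\cG_g$ be the event that the endpoints of $g$ can be labelled $u$ and $v$ so that
\[
A_u<A_v\le K/d\qquad\text{and}\qquad|C_v(A_v)|\le R\,.
\]
On this event we set $A_g\coloneqq A_v$ and $\alpha_g\coloneqq\alpha_v$. The edge $\alpha_g$ is our candidate for $\beta_g$, and we write $\cG_g^*\coloneqq\cG_g\cap\{\beta_g=\alpha_g\}$. None of these objects depends on $U_g$.

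\subsubsection{Comparison with a branching random walk}

Fix $\tau\in[0,1]$. Give each edge $h\ne g$ the \emph{mark} $(dU_h,\,dU_h^\tau)$, with any entry larger than $K$ replaced by $\infty$. Call $h$ \emph{light} if its mark is not $(\infty,\infty)$. The \emph{light ball} of $g$ consists of $g$ and all the marked light edges that lie on a light path of length at most $L$ from an endpoint of $g$. The light ball determines whether $\cG_g$ occurs and, if it does, the pair $(A_g,\alpha_g)$. The same holds for $\cG_g^\tau$ and $(A_g^\tau,\alpha_g^\tau)$.

Let $\pi_\tau$ be the measure on marks obtained by adding $(1-\tau)\diff t$ on $\{(t,t)\}$, $\tau\diff t$ on $\{(t,\infty)\}$ and $\tau\diff t$ on $\{(\infty,t)\}$, with $t\in[0,K]$ in each case. Let $\cT_\tau$ be the marked tree grown for $L$ generations from both ends of a root edge, where the marks of the edges from each vertex to its children form an independent Poisson process of intensity $\pi_\tau$. The law of $\cT_\tau$ depends neither on $G$ nor on $d$. Map $\cT_\tau$ into $G$ by sending the root edge to $g$, and sending each child to an independent uniform neighbor of the image of its parent.

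\begin{lemma}\label{lem:coupling}
The light ball of $g$ and the mapped tree $\cT_\tau$ can be coupled so that, with probability at least $1-C/d$, the map is injective and the two marked subgraphs of $G$ coincide. The constant $C$ depends only on $K$ and $L$.
\end{lemma}

\begin{proof}
The marks of different edges are independent. Restricted to light marks, their law is within $O(K^2/d^2)$ of $\pi_\tau/d$ in total variation. So the mark of an edge can be coupled with a Poisson process of intensity $\pi_\tau/d$ in such a way that they agree, except with probability $O(K^2/d^2)$. Agreement means that the process is empty if the edge is not light, and consists of the mark alone otherwise.

Explore both objects breadth-first. Suppose they agree so far, that $k$ vertices have been discovered, and that $x$ is the next vertex to be processed. In the mapped tree, the children of $x$ placed at the $d$ neighbors $y$ of $x$ form independent Poisson processes of intensity $\pi_\tau/d$. If $y$ is undiscovered, then the edge $\{x,y\}$ is unexamined, and we use the coupling above. These couplings all succeed except with probability $O(K^2/d)$. Since $G$ is simple, at most $k$ edges lead from $x$ to discovered vertices. We declare failure if one of them is unexamined and turns out to be light, or if its Poisson process is nonempty. This has probability $O(kK/d)$.

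Summing over the exploration, the probability of failure is $O\big((K+K^2)\,\bbE[|\cT_\tau|^2]/d\big)$. The offspring distribution of $\cT_\tau$ is Poisson with mean at most $2K$, so $\bbE[|\cT_\tau|^2]$ is bounded in terms of $K$ and $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first show that the local candidate is almost always correct.

\begin{lemma}\label{lem:candidate}
For every $\varepsilon\in(0,1)$ there are $K$, $R$, $L$ and $d_0$ such that, for all $d\ge d_0$ and all $G$,
\begin{equation}\label{eq:candidate}
\sum_{g\in E}\bbE[A_g;\,\cG_g\setminus\cG_g^*]\le\varepsilon n\qquad\text{and}\qquad\sum_{g\in E}\bbE[B_g;\,(\cG_g^*)^c]\le2\varepsilon n\,.
\end{equation}
\end{lemma}

\begin{proof}
Take two independent PWITs with thresholds $A$ and $A'$. Let $S$ be the size of the first pond in the one with the larger threshold. Since $S<\infty$, \eqref{eq:two} allows us to choose $K$ and $R$ with
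\[
\bbE[A\vee A';\;A\vee A'<K,\ S\le R]>2-\varepsilon\,.
\]
Set $L\coloneqq\lceil4R/\varepsilon\rceil$. On the event in this display, the root cluster of the tree with the larger threshold first reaches size $L$ exactly at level $A\vee A'$, and the other root cluster does so strictly earlier. Thus the analogue of $\cG_g$ occurs in the pair of trees, and $A\vee A'$ plays the role of $dA_g$. Lemma~\ref{lem:coupling} with $\tau=0$ now gives $\bbE[dA_g;\cG_g]\ge2-2\varepsilon$ for every $g$, provided $d$ is large. Hence
\begin{equation}\label{eq:mass}
\sum_{g\in E}\bbE[A_g;\,\cG_g]\ge(1-\varepsilon)n\,.
\end{equation}

We turn to the first inequality in \eqref{eq:candidate}. Since $U_g$ is uniform and independent of the other weights, its left-hand side is the expected number of edges $g$ for which $U_g<A_g$ and $\cG_g\setminus\cG_g^*$ occurs. Call such edges \emph{bad}. We bound their number deterministically.

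Let $g=\{u,v\}$ be bad, labelled as in the definition of $\cG_g$. Write $\alpha_g=\{x,z\}$ with $x\in C_v(A_g)$, and let $D$ be the $A_g$-open cluster of $z$ in $G-g$. Then
\[
|C_v(A_g)|\le R\,,\qquad|C_u(A_g)|\ge L\,,\qquad|D|\ge L-R\ge L/2\,.
\]
In particular $C_v(A_g)$ differs from the other two clusters. If $D$ were $C_u(A_g)$, then $\alpha_g$ would be the edge that first connects $u$ to $v$ in $G-g$, and $\cG_g^*$ would occur. So the three clusters are distinct.

Now run Kruskal's algorithm on $G$. Since $U_g<A_g$, when $\alpha_g$ arrives the component of $x$ consists of $C_v(A_g)$ and $C_u(A_g)$ joined by $g$, and the component of $z$ is $D$. Thus $\alpha_g$ merges two components of size at least $L/2$. There are at most $2n/L$ such mergers in total. Indeed, each reduces the number of components of size at least $L/2$ by one. That number increases only when such a component is created from two smaller ones, and components created in this way have disjoint vertex sets.

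Fix one of these mergers $\alpha$ and one of its two endpoints $x$. A bad edge $g$ corresponding to $(\alpha,x)$ is a bridge of the $U_\alpha$-open cluster of $x$, and its removal leaves $x$ in a part of size at most $R$. The opposite parts of two such bridges are either nested or disjoint. They cannot be disjoint, because the cluster has more than $2R$ vertices. So the parts containing $x$ form a strictly increasing chain, and there are at most $R$ such bridges. The number of bad edges is therefore at most $4Rn/L\le\varepsilon n$.

This proves the first inequality. Since $B_g=A_g$ on $\cG_g^*$, it combines with \eqref{eq:mass} to give $\sum_g\bbE[B_g;\cG_g^*]\ge(1-2\varepsilon)n$. The second inequality now follows from \eqref{eq:sumB}.
\end{proof}

\begin{proposition}\label{prop:universal}
For every $\varepsilon\in(0,1)$ there are constants $L$, $C$, $d_0$ and real numbers $a_{-1},a_0,\dots,a_{2L}$ such that, for all $d\ge d_0$ and all $G$,
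\begin{equation}\label{eq:universal}
\bigg\|\frac1n\Cov_G-\sum_{r=-1}^{2L}a_r\nu_r\bigg\|_1\le24\varepsilon+\frac Cd\,.
\end{equation}
\end{proposition}

\begin{proof}
Take $K$, $R$ and $L$ from Lemma~\ref{lem:candidate}. For $g\in E$ and $\tau\in[0,1]$, consider the random matrices
\begin{align*}
\Psi_g^\tau&\coloneqq\big(B_g\wedge B_g^\tau-B_gB_g^\tau\big)\,\sigma_g\otimes\sigma_g^\tau\,,\\
\Phi_g^\tau&\coloneqq\one_{\cG_g\cap\cG_g^\tau}\,\big(A_g\wedge A_g^\tau\big)\,(\one_g-\one_{\alpha_g})\otimes(\one_g-\one_{\alpha_g^\tau})\,.
\end{align*}
By Proposition~\ref{prop:swap}, $\Cov_G=\sum_g\int_0^1\bbE[\Psi_g^\tau]\diff\tau$.

If $\cG_g^*$ occurs for both $U$ and $U^\tau$, then $\|\Psi_g^\tau-\Phi_g^\tau\|_1\le4K^2/d^2$. If it fails for $U$, then
\[
\|\Psi_g^\tau\|_1+\|\Phi_g^\tau\|_1\le4B_g+4A_g\one_{\cG_g}\,,
\]
and the corresponding bound holds if it fails for $U^\tau$. Since $U^\tau$ has the same law as $U$, \eqref{eq:candidate} yields
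\begin{equation}\label{eq:err1}
\sum_{g\in E}\bbE\|\Psi_g^\tau-\Phi_g^\tau\|_1\le24\varepsilon n+\frac{2K^2n}d\,.
\end{equation}

The matrix $\Phi_g^\tau$ is a function of the light ball of $g$. Define $\widehat\Phi_g^\tau$ by applying the same rule to $\cT_\tau$, with the marks divided by $d$ as weights, and then mapping the edges into $G$. Both matrices have norm at most $4K/d$. As $|E|=nd/2$, Lemma~\ref{lem:coupling} gives
\begin{equation}\label{eq:err2}
\sum_{g\in E}\big\|\bbE[\Phi_g^\tau]-\bbE[\widehat\Phi_g^\tau]\big\|_1\le\frac{C'n}d
\end{equation}
with $C'=C'(K,L)$.

Now choose $g$ and its orientation uniformly, and condition on $\cT_\tau$. Simple random walk on $G$ is reversible for the uniform distribution, so the image of any path of $\cT_\tau$ is a stationary random walk. Hence the images of two distinct edges of $\cT_\tau$ at distance $r$ have law $\nu_r$. An edge paired with itself gives $\nu_{-1}$. The matrix $\widehat\Phi_g^\tau$ is a combination of the images of four such pairs, all at distance at most $2L$. Its coefficients are $1/d$ times bounded functions of $\cT_\tau$ that depend neither on $G$ nor on $d$. Therefore
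\[
\sum_{g\in E}\int_0^1\bbE[\widehat\Phi_g^\tau]\diff\tau=n\sum_{r=-1}^{2L}a_r\nu_r\,,
\]
where the $a_r$ depend only on $K$, $R$ and $L$. Together with \eqref{eq:err1} and \eqref{eq:err2}, this proves \eqref{eq:universal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon$ and take the numbers $a_r$ from Proposition~\ref{prop:universal}. Put $a_r\coloneqq0$ for $r>2L$ and $c_{-1}\coloneqq1$. We identify the $a_r$ by testing \eqref{eq:universal} on graphs of large girth, which exist for every degree \cite{ES}.

If $G$ has girth greater than $4L+4$ and $r\le2L$, then a non-backtracking walk of $r+2$ steps is a geodesic. So $\nu_r(\Delta_r)\ge1-(r+1)/d$, and \eqref{eq:universal} implies
\[
\sum_{r\ge-1}\bigg|\frac1n\sum_{(e,f)\in\Delta_r}\Cov_G(e,f)-a_r\bigg|\le24\varepsilon+\frac{C''}d\,,
\]
with $C''$ depending only on $\varepsilon$. Let the girth tend to infinity and use Lemma~\ref{lem:local}(i). Then let $d\to\infty$ and use Proposition~\ref{prop:coeffs}. Fatou's lemma, applied at each step, gives $\sum_{r\ge-1}|c_r-a_r|\le24\varepsilon$.

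Inserting this in \eqref{eq:universal}, we find that for every $G$ of degree $d\ge d_0$,
\begin{equation}\label{eq:final}
\bigg\|\frac1n\Cov_G-\sum_{r\ge-1}c_r\nu_r\bigg\|_1\le48\varepsilon+\frac Cd\,.
\end{equation}
Since $\varepsilon$ is arbitrary and $\nu_{-1}$ is supported on the diagonal, \eqref{eq:main} follows from \eqref{eq:nu}. Every spanning tree has $n-1$ edges, so the entries of $\Cov_G$ sum to zero. Thus \eqref{eq:final} also gives $\sum_{r\ge-1}c_r=0$. The other two claims in \eqref{eq:coeffs} were proved in Proposition~\ref{prop:coeffs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:examples} and supplementary remarks}

By \eqref{eq:nu}, Theorem~\ref{thm:main} says that for every set $\mathcal S$ of pairs of distinct edges,
\begin{equation}\label{eq:test}
\bigg|\frac1n\sum_{(e,f)\in\mathcal S}\Cov_G(e,f)-\sum_{r\ge0}c_r\nu_r(\mathcal S)\bigg|\le\delta(d)\,.
\end{equation}

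\begin{corollary}\label{cor:escape}
For every $k\ge r_0$ and $a>0$ there is $d_0$ with the following property. If $d\ge d_0$ and $\bbP[\dist(S_0,S_{k+2})\ge r_0+2]\ge a$, then
\[
\sum_{\dist(e,f)\ge r_0}\Cov_G(e,f)\ge\frac{a\,c_k}2\,n>0\,.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:test} to $\mathcal S=\{(e,f)\colon\dist(e,f)\ge r_0\}$. We have $\nu_r(\mathcal S)=0$ for $r<r_0$, and $c_r>0$ for $r\ge r_0$. The hypothesis gives $\nu_k(\mathcal S)\ge a$. Choose $d_0$ so that $\delta(d)\le ac_k/2$ for $d\ge d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(a) Let $G$ be the hypercube $\{0,1\}^d$ or the torus $(\bbZ/k\bbZ)^{d/2}$ with $k\ge5$. Let $\mathcal O_r$ be the set of pairs in general position at distance $r$. It is a single orbit of the automorphism group. A pair in $\mathcal O_r$ is specified by the endpoint of $e$ nearest to $f$, the directions of $e$ and $f$, and an unordered set of $r$ further directions. Hence $|\mathcal O_r|/n$ equals
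\[
d(d-1)\binom{d-2}r\qquad\text{or}\qquad d(d-2)\,2^r\binom{d/2-2}r
\]
in the two cases. Both expressions are $(1+o(1))\,d^{\,r+2}/r!$.

For fixed $j$, a walk of $j+2$ steps uses distinct axes with probability $1-O(j^2/d+1/d)$. So $\nu_j(\mathcal O_r)\to\one_{\{j=r\}}$ as $d\to\infty$, uniformly in $k$. Since $\sum_j|c_j|<\infty$, \eqref{eq:test} gives the claimed asymptotics for hypercubes, and for tori uniformly in $k$. Lemma~\ref{lem:local}(ii) transfers them to $\bbZ^{d/2}$.

\smallskip
(b) In a distance-regular graph, a vertex at distance $i$ from a vertex $o$ has exactly $b_i$ neighbors at distance $i+1$ from $o$, where $b_i$ depends only on $i$. We claim that
\begin{equation}\label{eq:bi}
b_i\ge\frac d{2i+1}\qquad\text{whenever the diameter is at least }2i+1\,.
\end{equation}
This follows from a standard averaging argument over paths, as in \cite{CSC}. Put $\ell\coloneqq2i+1$ and choose a geodesic $(x_0,\dots,x_\ell)$ uniformly at random. A given oriented edge occupies a given position in exactly $b_1\cdots b_{\ell-1}$ geodesics, as one sees by extending it first forwards and then backwards. So each step of the random geodesic is a uniform oriented edge. Let $Q$ be the ball of radius $i$ around $o$. At most $|Q|b_i$ oriented edges leave $Q$, and $x_0\in Q$ forces $x_\ell\notin Q$. Hence $|Q|/n\le\ell\,|Q|b_i/(nd)$, which is \eqref{eq:bi}.

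If the diameter is at least $2r_0+3$, then by \eqref{eq:bi} the first $r_0+2$ steps of the walk form a geodesic with probability at least $\prod_{i=1}^{r_0+1}(2i+1)^{-1}$. By Corollary~\ref{cor:escape} with $k=r_0$, p-NC then fails provided $d$ is at least some absolute constant $d_0$. Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved that for each $d\ge3$ there are only finitely many finite distance-regular graphs of degree $d$. It suffices to take $C\ge2r_0+3$ larger than the diameters of all those with $3\le d<d_0$.

\smallskip
(c) If the girth exceeds $2r_0+4$, then the first $r_0+2$ steps of the walk form a geodesic with probability $(1-1/d)^{r_0+1}\ge2^{-r_0-1}$. So Corollary~\ref{cor:escape} covers all degrees $d\ge d_0$, for an absolute constant $d_0$. For each of the finitely many $d$ with $3\le d<d_0$, Theorem~\ref{thm:tree} provides an $r$ with $\Gamma_d(r)>0$. By Lemma~\ref{lem:local}(i), the covariances over $\Delta_r$ have a positive sum once the girth is large enough.
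\end{proof}

\noindent\textbf{Remarks.}
Sparsity plays no role in these counterexamples. Take a cycle of length $2r_0+5$ and replace each vertex by an independent set of size $k$, joining consecutive sets completely. The resulting graph is vertex-transitive and edge-transitive, and its degree is a fixed fraction of its order. Its random walk is geodesic for $r_0+2$ steps with probability $2^{-r_0-1}$. By Corollary~\ref{cor:escape}, p-NC fails for all large $k$.

Theorem~\ref{thm:examples}(a) fixes the distance and lets the dimension grow. It says nothing about the opposite order of limits.

\begin{question}
Fix $D\ge2$. What are the sign and the order of magnitude of the covariance of two distant edges in the WMSF on $\bbZ^D$? In particular, does p-NC hold on $\bbZ^2$?
\end{question}

The proof of Theorem~\ref{thm:examples}(b) uses distance-regularity to make the random walk leave a ball in bounded time. We do not know whether a weaker symmetry assumption is enough.

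\begin{question}
Does p-NC fail on every edge-transitive regular graph of degree at least $3$ and sufficiently large diameter?
\end{question}

\end{document}
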